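\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Meromorphic renormalization in finite differentiability]{Meromorphic renormalization on spacetimes of finite differentiability.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang renormalized Feynman amplitudes on convex analytic Lorentzian spacetimes by means of complex powers of the Synge function. We show that analyticity can be replaced by a finite number of derivatives which does not depend on the size of the graph. This number is at most an absolute constant times $1+\nu$, where $\nu$ is the total amount by which the valences of the graph exceed four. In particular, a single class $C^k$ suffices for all orders of $\phi^4$ theory. We also show that the linear growth in $\nu$ cannot be improved.
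\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction.}

Feynman amplitudes in position space become more singular as the order of perturbation theory grows, since more and more propagators can be singular on the same light ray. Renormalization procedures on curved spacetimes control these singularities by differentiating the metric, which is therefore taken smooth or analytic. Solutions of Einstein's equations, however, are naturally constructed with finitely many derivatives. Our aim is to determine how the number of derivatives needed for renormalization depends on the graph.

We start from the work of Dang \cite{D}. On a convex analytic spacetime with Synge function $\Gamma$, he replaces the Feynman propagator $G$ by $G_\lambda=G\,(\Gamma+i0)^\lambda$ and considers the regularized amplitudes
\begin{equation}\label{amp}
t(\lambda)=\prod_{i<j}G_{\lambda_{ij}}(x_i,x_j)^{n_{ij}},\qquad (x_i)\in M^I .
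\end{equation}
He continues them meromorphically by Hironaka's theorem and sets $\mathcal R(t)=\pi(t(\lambda))|_{\lambda=0}$, where $\pi$ is the projection of Guo--Paycha--Zhang \cite{GPZ}. His main theorem \cite[Theorem 10.1]{D} states that $\mathcal R$ satisfies consistency axioms modelled on those of \cite{NST}. We work in the following larger class.

\begin{defi}
A \emph{spacetime of class $C^k$} is a triple $(M,g,G)$. Here $M$ is a smooth four-manifold and $g$ is a time oriented $C^k$ Lorentzian metric without closed causal curves. It is convex: each $\exp_x$ is a diffeomorphism of its domain onto $M$. With $\Gamma(x,x')=g_x(\exp_x^{-1}x',\exp_x^{-1}x')$, we require
\[
G=\frac U{\Gamma+i0}+V\log(\Gamma+i0)+W,\qquad U,V,W\in C^k(M^2).
\]
\end{defi}

As in \cite{D}, the Hadamard form is a hypothesis. We use no field equation. So $G$ may also be a Hadamard parametrix truncated at a fixed order, whose coefficients have only a fixed number of derivatives fewer than $g$.

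We label amplitudes by their graphs and extend $\mathcal R$ linearly to formal combinations. If $d_i$ is the valence of the vertex $i$, the \textbf{excess} of the amplitude is $\sum_i(d_i-4)_+$. All amplitudes of $\phi^4$ theory have excess zero. We write $D_I\subset M^I$ for the big diagonal.

\begin{thm}\label{main}
Let $\nu\in\mathbb N$, let $l=1000(1+\nu)$, and let $(M,g,G)$ be of class $C^{3l}$. The following holds for every amplitude $t$ of excess at most $\nu$, whatever its number of vertices and loops.
\begin{enumerate}
\item The family \eqref{amp} continues meromorphically, with linear poles and with values in $\mathcal D'(M^I)$, to a neighborhood of $\{\re\lambda_{ij}\ge0\}$. Thus $\mathcal R(t)$ is defined.
\item For test functions supported in a fixed compact set,
\begin{equation}\label{order}
\Big|\mathcal R(t)\Big(\bigotimes_if_i\Big)\Big|\le C_t\prod_i\|f_i\|_{C^l}.
\end{equation}
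\item Outside $D_I$ the family is holomorphic, and $\mathcal R(t)$ extends its value at $0$. If $I=I_1\sqcup I_2$ and $O_1,O_2\subset M$ are disjoint open sets, then on $O_1^{I_1}\times O_2^{I_2}$
\begin{equation}\label{fact}
\mathcal R(t)=\big(\mathcal R(t_{I_1})\otimes\mathcal R(t_{I_2})\big)\,t_{12}(\lambda')\big|_{\lambda'=0}.
\end{equation}
Here $t_{12}(\lambda')$ collects the factors of \eqref{amp} joining $I_1$ to $I_2$. The product is defined for large $\re\lambda'$ and continues holomorphically to $0$.
\item $\mathcal R$ commutes with smooth isometric embeddings which preserve $G$, and $\mathcal R(t)$ depends continuously on $(g,U,V,W)$ in $C^{3l}_{loc}$.
\item If the spacetime is smooth, $WF(\mathcal R(t))$ lies in the cone $\Lambda_I$ of \cite{D}, and the product in \eqref{fact} is H\"ormander's product.
\end{enumerate}
\end{thm}

On analytic spacetimes these are Dang's maps, and (2) strengthens his conclusion there as well. The dependence on $\nu$ is optimal up to the constant, for any renormalization scheme.

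\begin{thm}\label{sharp}
For every even $\nu$ there is an amplitude of excess $\nu$, with valences at most five, for which the following holds when $0\le l\le\nu/4-4$. For the massless field on Minkowski space, \eqref{order} fails even for test functions with disjoint supports. Moreover, the amplitude of the conformally coupled massless field, paired with a fixed test function supported outside $D_I$, is unbounded on the smooth conformally flat metrics in any $C^l$ neighborhood of the flat one.
\end{thm}

\subsubsection*{Earlier work.}
Renormalization with several complex parameters is due to Speer \cite{Sp}. On smooth spacetimes, time ordered products were constructed by Brunetti--Fredenhagen \cite{BF} and Hollands--Wald \cite{HW}, and by an analytic regularization close to Dang's in \cite{GHP}. Dang--Zhang \cite{DZ} treated smooth Riemannian manifolds. These arguments use a number of derivatives which grows with the graph. In finite regularity, the works known to us concern free fields \cite{HSSV,SS1,SS2}.

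\subsubsection*{Contents of the paper.}
Part I proves the estimates. Section 2 gives a stationary phase bound which is uniform in all Schwinger parameters and uses a fixed number of derivatives on each edge. Fujiwara \cite{Fu} proved dimension-free results of this kind for chains. Our reduction to a volume estimate is related to \cite{ABZ,OL}, and the volume is controlled by a Caccioppoli inequality, in the spirit of uniqueness theorems for small harmonic maps \cite{JK}. Section 3 continues the amplitudes for smooth data, using Hepp sectors \cite{He} and spanning trees as in \cite{DZ}. Section 4 removes self-energy subgraphs in such a way that losses of derivatives do not accumulate. Section 5 treats vertices of higher valence and passes to rough data. Part II deduces Theorem \ref{main} and proves Theorem \ref{sharp}.

\subsubsection*{Open questions.}
We have not optimized the constant $1000$, and we do not determine the least regularity for $\phi^4$ theory. Nor do we know whether the uniformity in the graph survives conjugate points, whose absence is used in Lemma \ref{linear}.

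\begin{center}
\section*{Part I: estimates for oscillatory integrals on graphs.}
\end{center}

\section{Graphs near a configuration.}

Fix a spacetime of class at least $C^{66}$, with metric $g^0$, and a configuration $o=(o_i)\in M^I$. Let $\eta=\mathrm{diag}(1,-1,-1,-1)$. At each of the distinct points $o_i$ choose a centered chart in which $g^0(0)=\eta$, $\partial g^0(0)=0$ and $\partial_0$ is future directed. The position $x_i$ of the vertex $i$ lies in the Euclidean ball $B_{2\eps}$ of this chart. The number $\eps$ is small in terms of $g^0$, $o$ and the size of the graph.

Our graphs have no isolated vertices and have three kinds of edges $e=(e^-,e^+)$.
\begin{itemize}
\item A \emph{short} edge joins distinct vertices with the same base point. We put $h_e=x_{e^+}-x_{e^-}$.
\item A \emph{long} edge has $o_{e^+}\neq o_{e^-}$, with $o_{e^+}$ on the future null cone of $o_{e^-}$.
\item A \emph{regular} edge joins any two vertices, or is a loop. It carries no singularity.
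\end{itemize}

The \emph{data} consist of a smooth metric $g$ with $\|g-g^0\|_{C^4}\le\eps$ on a fixed compact neighborhood of the geodesics joining the $o_i$, and of smooth coefficients $a_e(x_{e^-},x_{e^+})$ supported in $B_\eps^2$. They depend on a real parameter $p$. Except in this smallness condition, all $C^m$ norms include derivatives in $p$. The metric stays in a bounded subset of $C^{66}$.

By the implicit function theorem, two points $x,x'$ in these balls are joined by a unique $g$-geodesic $c_\theta(x,x')$, $0\le\theta\le1$, close to that of $g^0$. The corresponding function $\Gamma$ satisfies
\[
d_{x'}\Gamma=2g\dot c_1,\qquad d_x\Gamma=-2g\dot c_0,\qquad g^{-1}(d_{x'}\Gamma,d_{x'}\Gamma)=4\Gamma .
\]
For a short edge, Taylor's formula gives $\dot c_\theta=Q_\theta h$ and $\Gamma=\gamma(h,h)$. The matrices $Q_\theta,\gamma$ depend on $(x,x')$, and $Q_\theta-1$, $\gamma-\eta$, $\partial\gamma$ are $O(\eps)$. The $C^m$ norms of $c_\theta,Q_\theta,\gamma,\Gamma,\square_g\Gamma$ are at most $C_m(1+\|g\|_{C^{m+2}})$.

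Choose numbers $\kappa_i>0$ depending only on $o_i$ and increasing fast enough along the causal order. The vector field $\mathcal V=(\kappa_i\partial_0+\eta x_i)_i$ then satisfies
\begin{equation}\label{field}
\mathcal V\Gamma_e\ge|h_e|^2\quad(e\text{ short}),\qquad \mathcal V\Gamma_e\ge c>0\quad(e\text{ long}).
\end{equation}
Finally, the Fourier transform of $\beta_+^{w-1}$ gives entire functions $c(w)$ and $R(w,s)$ with
\begin{equation}\label{schwinger}
(\Gamma+i0)^{-w}=c(w)K_w+R(w,\Gamma),\qquad K_w=\int_1^\infty e^{i\beta\Gamma}\beta^{w-1}d\beta .
\end{equation}

\section{Stationary phase on a graph.}

Give each short or long edge a parameter $\beta_e\ge1$, and put $\beta_e=1$ on regular edges. Let $P$ be a set of \emph{pinned} vertices, whose positions in $B_\eps$ are not integrated. Let $X$ be the space of families $u=(u_i)$ of vectors in $\R^4$ which vanish on $P$. Write $u_e=u_{e^+}-u_{e^-}$ and
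\[
\|u\|^2=\sum_i|u_i|^2+\sum_{\rm short}\beta_e|u_e|^2+\sum_{\rm long}\beta_e\big(|u_{e^-}|^2+|u_{e^+}|^2\big).
\]
We use the same norm on scalar families, and denote by $\Delta(\beta)$ the determinant of that scalar form. The unit ball of $X$ has volume $c\Delta^{-2}$.

\subsection{The Hessian.}
The Hessian of $\sum\beta_e\Gamma_e$ may degenerate when there are long edges. We repair this by changing the defining function of the null cone. Let $\Gamma^0$ be the Synge function of $g^0$. For covectors $\mu_e$, let $\mathsf F$ and $\mathsf H_\mu$ be the differential and the Hessian at $0$ of
\[
\sum_{\rm short}\beta_e\Gamma^0_e+\sum_{\rm long}\beta_e(1+\mu_e\cdot x_{e^+})\Gamma_e^0 .
\]
Note that $\mathsf F$ does not depend on $\mu$. A \emph{unit translation} is an element of $X$ which equals a fixed unit vector on a set of vertices with the same base point, and vanishes elsewhere.

\begin{lemm}\label{linear}
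There is $C_1$ such that for every $\beta$ one can choose $|\mu|\le C_1$ with the following property. Let $\rho_i\ge1$ and $[u]^2=\sum\rho_i^2|u_i|^2$. Suppose that
\begin{equation}\label{balance}
|\mathsf F(v)|\le C_1^{-1}\big(\|v\|^2+[v]^2\big)\quad\text{for all unit translations }v.
\end{equation}
Then every $u\in X$ satisfies
\[
\|u\|\le C_1\Big([u]+\sup\big\{\mathsf H_\mu(u,v):v\in X,\ \|v\|+[v]\le1\big\}\Big).
\]
\end{lemm}

\begin{proof}
Otherwise take a sequence of parameters $\beta$ for which the statement fails with $C_1\to\infty$. We may assume that all ratios $\beta_e/\beta_f$ converge in $[0,\infty]$.

Let $\mathfrak s$ be the parameter of one fixed edge. Call $e$ \emph{strong}, \emph{current} or \emph{weak} according as $b_e=\lim\beta_e/\mathfrak s$ is infinite, finite and positive, or zero. A \emph{block} is a component of the graph formed by all the vertices and the strong short edges. For a long edge write $d\Gamma^0_e(0)=(-k_e^-,k_e^+)$, where $k_e^\pm$ are future null covectors. Call a set $\mathcal B$ of blocks \emph{good} if:
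\begin{enumerate}
\item[(i)] at each block of $\mathcal B$ we have $\sum_{\rm in}b_ek_e^+=\sum_{\rm out}b_ek_e^-$, summing over current long edges;
\item[(ii)] each block of $\mathcal B$ is joined by a path of current short edges, possibly empty, to a block which is outside $\mathcal B$ or meets a current long edge.
\end{enumerate}
Let $X_{\mathcal B}$ be the space of $u$ which are constant on blocks and vanish off $\mathcal B$. On it consider the following form, where only current edges are summed:
\[
\bar{\mathsf H}_\mu(u,u)=2\sum_{\rm short}b_e\eta(u_e,u_e)+\sum_{\rm long}b_e\Big((\Gamma_e^0)''(u,u)+2(\mu_e\cdot u_{e^+})\,d\Gamma^0_e(u)\Big).
\]

\emph{Step 1. If $\mathcal B$ is good, then $\bar{\mathsf H}_\mu$ is nondegenerate for some $\mu$.}
A sum of future null covectors is null only if they are parallel. By (i), the blocks of $\mathcal B$ therefore fall into three types. Type $0$ meets no current long edge. Type $1$ has both incoming and outgoing ones, all parallel to one covector $k$. Type $2$ has two incoming ones which are not parallel.

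At a block of type $1$, select an incoming edge and put $\mu_e=dx^0$. At a block of type $2$, select two such edges $e,f$ and complete $k_e^+,k_f^+$ to a basis by $\mu_e,\mu_f$. Put $\mu_e=0$ on all other edges. By induction along the causal order, the linear forms $\mu_e\cdot u_{e^+}$ and $d\Gamma_e^0(u)$ of the selected edges are independent. Their common kernel $X'$ is given by $u=0$ on type $2$ and $k\cdot u=u^0=0$ on type $1$. As a polynomial in $\kappa$, the determinant of $\bar{\mathsf H}_{\kappa\mu}$ thus has a coefficient which is a nonzero multiple of $\det(\bar{\mathsf H}_0|_{X'})$. It suffices to show that this last determinant is nonzero.

Let $u\in X'$. Only long edges meeting a block of type $1$ contribute. Fix an affine parameter on each null geodesic involved, and let $\ell_e$ be the affine length of $e$. The second variation formula shows that $(\Gamma^0_e)''(u,u)$ is $2\ell_e$ times the index form of the Jacobi field with end values $u_{e^\pm}$. By (i), the flow $b_e\ell_e$ is conserved at blocks of type $1$. Decompose it into paths running through blocks of type $1$ and ending at other blocks. Each path follows one null geodesic $c$. It gives a broken Jacobi field which is orthogonal to $\dot c$ and vanishes at both ends.

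Convexity excludes conjugate points. So the index form of such a field is nonpositive, and vanishes only if the field is proportional to $\dot c$ \cite[Chapter 10]{BEE}. Hence the long edges give a form which is negative definite in the values of $u$ on type $1$. By (ii), $\bar{\mathsf H}_0|_{X'}$ is the direct sum of a positive definite form in the time components and a negative definite form in the space components.

\emph{Step 2. The contradiction.}
There are finitely many pairs $(\mathfrak s,\mathcal B)$, and the determinants are polynomials in $\mu$. Fix one $\mu$ for which none vanishes. Our assumption gives sequences $\rho,u$ satisfying \eqref{balance}, with $\|u\|=1$, for which $[u]$ and the supremum tend to $0$. We may assume that the ratios $\rho_i^2/\beta_e$ converge in $[0,\infty]$.

Fix $\mathfrak s$. Let $\mathcal B$ consist of the blocks which contain no pinned vertex, meet no strong long edge, and have $\rho_i^2=o(\mathfrak s)$ at all their vertices. On the other blocks $\mathfrak s^{1/2}u\to0$. Applying \eqref{balance} to translations of a block gives (i). A component of blocks under the current short edges may violate (ii). In that case subtract a constant from $u$ on the component, so that $u$ vanishes at one vertex, and remove the block of that vertex from $\mathcal B$. This does not affect current edges. Now $\mathcal B$ is good, and along a subsequence the modified $\mathfrak s^{1/2}u$ tends to some $\bar u\in X_{\mathcal B}$.

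For $\bar v\in X_{\mathcal B}$, test the original $u$ against $v=\mathfrak s^{-1/2}\bar v$. Then $\|v\|+[v]$ is bounded, strong edges contribute nothing, and weak edges contribute $o(1)$. So $\bar{\mathsf H}_\mu(\bar u,\bar v)=0$, whence $\bar u=0$. The contribution of the current edges to $\|u\|^2$ therefore tends to $0$. This holds for each $\mathfrak s$, and $[u]\to0$, which contradicts $\|u\|=1$.
\end{proof}

\subsection{The uniform estimate.}
Take $\mu$ from Lemma \ref{linear} and numbers $s_e=1+O(\eps)$. Put
\[
\Phi=\sum_{\rm short}\beta_e\Gamma_e+\sum_{\rm long}\beta_es_e(1+\mu_e\cdot x_{e^+})\Gamma_e,\qquad y_e=\beta_e^{1/2}h_e .
\]
We allow a polynomial factor $\varpi$ in two situations.
\begin{enumerate}
\item[(I)] The graph is connected, all edges are short, and $P\ne\emptyset$. The point $x^*$ is critical for $\Phi$ in the directions of $X$. The factor $\varpi$ is a product of $m\le44$ linear forms in $x-x^*$, bounded with respect to $\|\cdot\|$.
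\item[(II)] $P=\emptyset$ and $m=2$. The factor $\varpi$ is $1$, or a product of two components of some $y_e$, or the parameter of a long edge.
\end{enumerate}

\begin{thm}\label{phase}
In both situations, uniformly in $\beta$ and in the data,
\[
\Big|\int e^{i\Phi}\,\varpi\prod_ea_e\prod_{i\notin P}dx_i\Big|\le C\Delta(\beta)^{-2}\prod_e\|a_e\|_{C^{17+m}} .
\]
\end{thm}

\begin{proof}
In Steps 1 and 2, the constants $C$ are independent of $\eps$.

\emph{Step 1. A Caccioppoli inequality.}
Put $Y_x(u)=\sum_{\rm short}|y_e|^2|u_{e^-}|^2$. In the variables $z=x_{e^-}$ and $h$, a short edge satisfies
\[
\Gamma_h=2\eta h+O(\eps|h|),\quad \Gamma_{hh}=2\eta+O(\eps),\quad \Gamma_{zh}=O(\eps|h|),\quad \Gamma_z,\Gamma_{zz}=O(|h|^2).
\]
Hence at every point of a segment $[x,x']$, with $Y=Y_x+Y_{x'}$,
\begin{equation}\label{hess}
|\Phi''(u,v)-\mathsf H_\mu(u,v)|\le C\big(\eps\|u\|^2+Y(u)\big)^{1/2}\big(\eps\|v\|^2+Y(v)\big)^{1/2}.
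\end{equation}

Let $\psi\ge0$ be a scalar family vanishing on $P$, and put $v_i=\psi_i^2\eta x_i$. On a short edge let $\nabla=\beta_e^{1/2}|\psi_{e^+}-\psi_{e^-}|$. Then
\[
\beta_e^{1/2}v_e=\psi_{e^-}^2\eta y_e+O\big(\eps\nabla(\psi_{e^-}+\psi_{e^+})\big),\qquad |y_e|\psi_{e^+}\le|y_e|\psi_{e^-}+4\eps\nabla .
\]
So $\beta_ed\Gamma_e(v)\ge|y_e|^2\psi_{e^-}^2-C\eps\nabla^2$. Long edges contribute $O(\eps\|\psi\|^2)$. Therefore
\begin{equation}\label{cacc}
Y_x(\psi)\le C\eps\|\psi\|^2+d\Phi_x(v).
\end{equation}

\emph{Step 2. Approximate critical points.}
Put $L_{e,x}v=(\beta_e^{1/2}v_e,\langle y_e\rangle v_{e^-})$ for short edges, and $L_{e,x}v=\beta_e^{1/2}(v_{e^-},v_{e^+})$ for the others. Let $|v|_x^2=\sum|L_{e,x}v|^2$. Given $q_e\in\R^8$ and $R\ge1$, define $[\cdot]$ using $\rho_i=R\max_{e\ni i}\langle q_e\rangle$. Set
\[
\Xi_x=d\Phi_x+\sum_eq_e\cdot L_{e,x},\qquad Z(q,R)=\big\{x:|\Xi_x(v)|\le R|v|_x+[v]\ \text{ for all }v\in X\big\}.
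\]
For $x\in Z(q,R)$ we have
\begin{equation}\label{grad}
|d\Phi_x(v)|\le 2R\sum_e\langle q_e\rangle|L_{e,x}v|+[v].
\end{equation}
For the $v$ of Step 1 this is at most $C[\psi](Y_x(\psi)^{1/2}+\eps\|\psi\|+[\psi])$. Taking $\psi_i=|u_i|$ in \eqref{cacc}, we get
\begin{equation}\label{hardy}
Y_x(u)\le C(\eps\|u\|^2+[u]^2)\qquad(u\in X).
\end{equation}

If $v$ is a unit translation, then $|\mathsf F(v)-d\Phi_x(v)|\le C(\eps\|v\|^2+Y_x(v))$. By \eqref{grad} and \eqref{hardy}, also $|d\Phi_x(v)|\le C[v](\|v\|+[v])$. Thus $|\mathsf F(v)|\le C\eps(\|v\|^2+\eps^{-2}[v]^2)$. For small $\eps$, Lemma \ref{linear} applies with the weights $\rho_i/\eps$ whenever $Z(q,R)$ is nonempty.

Let $x,x'\in Z(q,R)$ and $u=x-x'$, and suppose $\|v\|+\eps^{-1}[v]\le1$. Both $\Xi_x(v)$ and $\Xi_{x'}(v)$ are $O(R)$. Their $q$-terms differ by at most $C\|u\|[v]$, because $|\langle y_e\rangle-\langle y'_e\rangle|\le\beta_e^{1/2}|u_e|$. By \eqref{hess} and \eqref{hardy}, it follows that $|\mathsf H_\mu(u,v)|\le C(R+\eps\|u\|+[u])$. Lemma \ref{linear} now gives, for small $\eps$,
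\begin{equation}\label{stable}
\|x-x'\|\le C_\eps\big(R+[x-x']\big).
\end{equation}
From now on $\eps$ is fixed.

\emph{Step 3. Size of $Z(q,R)$.}
Cut the range of each $x_i$ into cubes of side $1/\rho_i$. In a product of such cubes, $Z(q,R)$ has $\|\cdot\|$-diameter $O(R)$ by \eqref{stable}. Hence
\begin{equation}\label{vol}
\operatorname{vol}Z(q,R)\le CR^{8|I|}\Delta^{-2}\prod_e\langle q_e\rangle^8 .
\end{equation}
Let $\rho=\max\rho_i$. In case (I), both $Z(q,R)$ and $x^*$ lie in $Z(0,C\rho)$, so \eqref{stable} gives $\|x-x^*\|\le C\rho$. In case (II), take $v=\mathcal V(x)$ in \eqref{grad}. By \eqref{field}, this gives $\sum|y_e|^2+\sum_{\rm long}\beta_e\le C\rho^2$. In both cases, $\varpi$ and its derivatives along vectors of bounded norm are $O(\rho^m)$ on $Z(q,R)$.

\emph{Step 4. Wave packets.}
For $\alpha=(\alpha',\alpha'')\in\R^8$ put $\zeta_e=(y_e-\alpha',\langle\alpha'\rangle x_{e^-}-\alpha'')$ on a short edge, and $\zeta_e=\beta_e^{1/2}(x_{e^-},x_{e^+})-\alpha$ on the others. (For a loop, use $\R^4$.) Take a smooth $\chi$ supported in $|\zeta|\le\eps/8$ with $\int\chi^2=1$. Insert $1=\int\chi(\zeta_e)^2d\alpha$ on each edge.

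If the support of $\chi(\zeta_e)$ meets that of $a_e$, it lies in $B_{2\eps}^2$. For a short edge we then also have $\langle\alpha'\rangle\le C\beta_e^{1/2}$, so each $\zeta$-derivative of $\gamma(y_e,y_e)$ gains a factor $\langle\alpha'\rangle^{-1}$. Thus on every edge the derivatives of orders $2$ to $17+m$ of the phase $\Phi_e$ are bounded in the variable $\zeta_e$. If $\Phi_e^1$ is the affine Taylor polynomial of $\Phi_e$ at $\zeta_e=0$, Fourier inversion gives
\[
\chi a_ee^{i\Phi_e}=e^{i\Phi_e^1}\int\hat a_e(\alpha,q)e^{iq\cdot\zeta_e}dq,\qquad|\hat a_e|\le C\|a_e\|_{C^{17+m}}\langle q\rangle^{-17-m}.
\]

For fixed $(\alpha_e,q_e)_e$ we are left with $\int\varpi\prod\chi(\zeta_e)e^{i\xi(x)}dx$, where $\xi=\sum(d\Phi_e^1+q_e\cdot d\zeta_e)$ is constant. On the support, the norm $(\sum|d\zeta_e(v)|^2)^{1/2}$ is comparable to $|v|_x$. Let $R-1$ be the dual norm of $\xi$ on $X$. Integration by parts in a direction realizing it gains any power of $R$. Moreover the support lies in $Z(q,CR)$, since
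\[
|\xi(v)-\Xi_x(v)|\le C|v|_x+\sum_e|q_e||v_{e^-}| .
\]
Each $x$ lies in the support for a set of $\alpha$ of bounded measure. Integrate in $\alpha$, sum over dyadic $R$ and use Step 3. There remains $\int\prod\langle q_e\rangle^{8+m-17-m}dq$, which is finite.
\end{proof}

\subsection{Convergent graphs.}
Let each short edge carry a kernel $\int_1^\infty e^{i\beta\Gamma}a_e(\beta;\cdot)\beta^{w_e-1}d\beta$, each long edge a kernel $a_eK_{w_e}$, and each regular edge its coefficient $a_e$. We call $w_e$ the \emph{weight} of $e$. For $\re w_e<0$, let $T(w)$ be the integral of the product of these kernels over all the $x_i$.

For a nonempty set $F$ of short and long edges, let $\rk F$ be its number of vertices minus the number of its components without long edges. Put
\[
\omega(F)=\sum_{e\in F}w_e-2\rk F.
\]
We say that the graph is \emph{convergent} at $w$ if $\re\omega(F)<0$ for all such $F$.

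\begin{coro}\label{conv}
The function $T$ extends holomorphically to the convex set where the graph is convergent. If the coefficients are bounded in $C^{19}$, it is bounded there in $C^1_p$, locally uniformly in $w$.
\end{coro}

\begin{proof}
Take $\vartheta\in C_c^\infty(1-\eps,1+\eps)$ of integral $1$. On a long edge, up to a regular kernel,
\[
K_w=\int_1^\infty\beta^{w-1}\int e^{i\beta s\Gamma}s^w\vartheta(s)\,ds\,d\beta .
\]
Fix all the $\beta_e$, choose $\mu$ by Lemma \ref{linear}, and substitute $s=s_e(1+\mu_e\cdot x_{e^+})$. Case (II) of Theorem \ref{phase} bounds the $x$-integral and its $p$-derivative by $C\Delta^{-2}$.

In the sector $\beta_1\ge\dots\ge\beta_r\ge\beta_{r+1}=1$, put $F_j=\{1,\dots,j\}$ and $\tau_j^2=\beta_{j+1}/\beta_j$. The scalar form $\|\cdot\|^2$ has at least $\rk F_j$ eigenvalues larger than $c\beta_j$. So
\begin{equation}\label{hepp}
\Big|\prod\beta_e^{w_e}\Big|\Delta^{-2}\le C\prod_j\tau_j^{-2\re\omega(F_j)},
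\end{equation}
which is integrable for $\prod d\tau_j/\tau_j$.
\end{proof}

\subsection{Graphs with one or two terminals.}
Consider a connected graph of short edges, with $P=\{0\}$ or $P=\{0,1\}$. Let $\Delta_P$ be the determinant of $\sum\beta_e\psi_e^2$ on scalar families vanishing on $P$. It is comparable to $\Delta$.

For two terminals, let $\theta_i\in[0,1]$ minimize $\sum\beta_e\theta_e^2$ subject to $\theta_0=0$ and $\theta_1=1$. Let $b$ be the minimum, and put $x_i^*=c_{\theta_i}(x_0,x_1)$. The Schur complement formula gives $\Delta_{\{0\}}=b\Delta_{\{0,1\}}$. For one terminal put $b=0$ and $x_i^*=x_0$. Define $A$ by
\[
\int e^{i\Phi}\prod a_e\prod_{i\notin P}dx_i=\Delta_P^{-2}e^{ib\Gamma(x_0,x_1)}A,
\]
and write $\beta=\tau^{-2}\hat\beta$ with $\min\hat\beta_e=1$.

\begin{lemm}\label{expand}
There is a function $J$ of $\hat\beta$, $p$ and the terminals, bounded in $C^{62}$ uniformly in $\hat\beta$, with the following property. If the $a_e$ are bounded in $C^{61}$, then
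\[
\|A-A_0\|_{C^{19}}\le C\tau^2,\qquad\text{where}\quad A_0=J\prod_ea_e(x^*_{e^-},x^*_{e^+}).
\]
\end{lemm}

\begin{proof}
The formulas for $d\Gamma$ and the minimality of $\theta$ show that $x^*$ is critical, with $\Phi(x^*)=b\Gamma(x_0,x_1)$. At a critical point, \eqref{cacc} gives $Y\le C\eps\|\cdot\|^2$. Hence \eqref{hess} shows that the critical point is unique, and that its Hessian is $2\sum\beta_e\eta(u_e,v_e)+O(\eps)\|u\|\|v\|$. Applied to the flat metric and the points $\eps\theta_i\partial_0$, inequality \eqref{cacc} also gives $\sum\beta_e\theta_e^2|v_{e^-}|^2\le C\|v\|^2$.

At $x^*$ the vector $h_e$ is $\theta_e$ times an average of $\dot c$. By Taylor's formula, $\Phi(x^*+v)-\Phi(x^*)$ is therefore a sum of terms
\[
f(x_0,x_1,p,v_{e^-},v_{e^+})\,\ell(v)\ell'(v).
\]
Here $f$ is bounded in $C^{62}$, and $\ell,\ell'$ are components of $\beta_e^{1/2}v_e$ or of $\beta_e^{1/2}\theta_ev_{e^-}$. These linear forms are bounded, and independent of $(x_0,x_1,p)$.

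Differentiate $A$ at fixed $\hat\beta$ and fixed $v/\tau$. The forms $\ell$ and the measure $\Delta_P^2dv$ are then independent of $\tau$, and $|v_i|/\tau\le C\|v\|$. A derivative in $(x_0,x_1,p)$ produces at most two bounded linear forms, and a derivative in $\tau$ at most three. It produces two fewer if it falls on a coefficient. Since $17+2\cdot19+6=61$, case (I) of Theorem \ref{phase} bounds $\partial_\tau^2A$ in $C^{19}$, uniformly in $\beta$.

For fixed data and fixed $\hat\beta$, ordinary stationary phase gives $A=A_0+O(\tau^2)$. Here $J$ is a constant times $\Delta_P^2|\det\Phi''(x^*)|^{-1/2}$, which is bounded in $C^{62}$ by the two descriptions of the Hessian above. Taylor's formula in $\tau$ concludes the proof.
\end{proof}

\section{Meromorphic continuation for smooth data.}

Let $N\ge2$. The data are \emph{$N$-tame} if the $C^m$ norms of $g$ and of the $a_e$ are at most $C_mN^{(m-66)_+}$ for all $m$. In this section the coefficients do not depend on $\beta$, and $\Phi=\sum\beta_e\Gamma_e$.

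Fix a set $S$ of short edges and put $\beta_S=\max_{S}\beta_e$, with $\beta_\emptyset=1$. Let $T(w,z)$ be obtained by inserting $\beta_S^{-z}$ in the integral $T(w)$. Put
\[
\Pi(w,z)=\prod_F\prod_{n=0}^{n_0}\big(2\omega(F)-2z\,1_{F\cap S\ne\emptyset}-n\big),
\]
where $F$ runs over the nonempty sets of \emph{short} edges.

\begin{prop}\label{crude}
There is $m_0$, depending only on the graph, with the following property. For $r\ge0$ and $n_0$ large enough, $\Pi T$ extends holomorphically to a neighborhood of $\{\re w_e\le2,\ \re z\ge-r\}$. On this set, for $N$-tame data and locally uniformly in $w$,
\[
\|\Pi T\|_{C^1_p}\le C\langle z\rangle^CN^{m_0+2r}.
\]
If the parameters of the long edges are fixed instead of being integrated, the bound gains any negative power of $1+N^{-1}\sum_{\rm long}\beta_e$.
\end{prop}

It matters below that the coefficient of $r$ is independent of the graph.

\begin{proof}
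Number the short edges so that $\sigma_e=\beta_e^{-1/2}$ increases. Select a spanning forest of short edges greedily in this order. Use as coordinates one root per tree and the $y_e$ of the forest. Then $x_i$ is a root plus a sum of terms $\pm\sigma_ey_e$. Each $y_f$ is a sum of terms $\pm(\sigma_e/\sigma_f)y_e$ with $e\le f$.

Let $\mathcal S$ denote the functions $c(x)$ with $|\partial^\alpha c|\le C_\alpha N^{|\alpha|}$. We estimate integrals, in the new coordinates, of $e^{i\Phi}c$ times a monomial in the $y_f$ and the long parameters. Here $c\in\mathcal S$ is supported in $B_\eps^I$.

\emph{Step 1. Such an integral is $O(N^{2|I|})$, times a cost of $N^{1/2}$ for each $y_f$ and $N$ for each long parameter.}
Put $\mathcal E=\sum|y_f|^2+\sum_{\rm long}\beta_e$. We have $\mathcal V\Phi\ge c\mathcal E$ by \eqref{field}. Also $|\mathcal V^j\Phi|\le CN^{j-1}\mathcal E$ for $j\ge1$, and $\mathcal Vy_f=\eta y_f$. The operator $(N+\mathcal V\Phi)^{-1}(N-i\mathcal V)$ fixes $e^{i\Phi}$, and each application of its transpose gains $N/(N+\mathcal E)$. This proves the claim and the decay in the long parameters.

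\emph{Step 2. For any chosen factors $y_f$, the cost may be replaced by $1+N\sigma_f$.}
It suffices to treat edges of the forest. We have
\[
\partial_{y_e}\Phi=\sum_{e'}H_{ee'}(x)y_{e'}+\sigma_e\varrho_e,
\]
where $\varrho_e$ is a sum of terms $c\,yy$ and $c\,\beta_{\rm long}$ with $c\in\mathcal S$. The symmetric matrix $H$ represents $2\sum_f\gamma_f(y_f,y_f)$. So $H_{ee'}\in\min(\sigma_e/\sigma_{e'},\sigma_{e'}/\sigma_e)\mathcal S$. Also $Hy\cdot\eta y\ge|y|^2$, which gives $|\det H|\ge1$. Cramer's rule, applied to $H$ and to its conjugate by $\mathrm{diag}(\sigma_e)$, yields $(H^{-1})_{ee'}\in\min(1,\sigma_e/\sigma_{e'})\mathcal S$. Now integrate by parts in
\[
y_ee^{i\Phi}=\sum_{e'}(H^{-1})_{ee'}\big(-i\partial_{y_{e'}}-\sigma_{e'}\varrho_{e'}\big)e^{i\Phi}.
\]
A derivative falling on a function of $x$ costs $N\sigma_e$, and so does the term $\varrho_{e'}$, by Step 1. A derivative falling on another factor $y$ removes it. The claim follows by induction on the number of chosen factors.

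\emph{Step 3. Sectors.}
Split each sector according to the index $m$ with $\sigma_m\le N^{-1}<\sigma_{m+1}$. Write $\sigma_e=N^{-1}\tau_e\cdots\tau_m$ for $e\le m$, with $0<\tau_j\le1$. Let $A(\tau)$ be the integral of $e^{i\Phi}\prod a_e$ in the new coordinates.

The factors $y_e$ with $e\le m$ have bounded cost. A $\tau$-derivative of $x_i$ of positive order is $N^{-1}$ times a combination of them. A $\tau$-derivative of $y_f$ is $\min(1,(N\sigma_f)^{-1})$ times such a combination. Apart from these factors and elements of $\mathcal S$, a term in a $\tau$-derivative of $\Phi$ thus contains at most one of
\[
\min(1,(N\sigma_f)^{-1})\,y_f,\qquad N^{-1}yy,\qquad N^{-1}\beta_{\rm long}.
\]
Each has bounded cost. Hence $|\partial_\tau^\alpha A|\le C_\alpha N^{2|I|}$ for every $\alpha$, and $A$ is smooth on $[0,1]^m$. A $p$-derivative costs one more factor $N$.

With $F_j=\{1,\dots,j\}$, the edges $e\le m$ contribute a constant times
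\[
N^{2\omega(F_m)}\int_{[0,1]^m}A(\tau)\prod_j\tau_j^{-2\omega(F_j)-1}d\tau ,
\]
where the weight of the first edge of $S$ is lowered by $z$. Integration by parts in each $\tau_j$ continues this integral, with poles cancelled by $\Pi$. The other short parameters lie in $[1,N^2]$. Together with the prefactor, they give at most $N^{2r}$ times a power of $N$ depending only on the graph. The integrals over the long parameters give another such power.
\end{proof}

\section{Self-energy subgraphs.}

For a set $F$ of edges write $\lambda_F=\sum_{e\in F}\lambda_e$. We call $\lambda$ \emph{generic} if all $\re\lambda_e>0$ and no $\lambda_F$ with $F\ne\emptyset$ is real. The function $T(1-\lambda)$ has no pole at generic $\lambda$.

\begin{prop}\label{self}
Consider a connected graph with all valences at most four, one of them less than four. Let the coefficients be supported in $B_{\eps/2}^2$ and bounded in $C^{62}$. Then $T(1-\lambda)$ is bounded in $C^1_p$, locally uniformly for generic $\lambda$.
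\end{prop}

We shall replace each divergent subgraph by a principal part and a remainder. The principal part stays in a fixed regularity class. The remainder loses derivatives, but it never belongs to a divergent subgraph again.

\begin{proof}
\emph{Step 1. Diagrams.}
Add regular edges or loops, whose kernels equal $1$ on the supports, until all valences are four. Choose an Eulerian orientation, unrelated to the causal one.

We define a class of \emph{diagrams} containing this graph. Each short or long edge of a diagram has an integer $n_e\in\{1,2\}$ and is of one of two sorts.
\begin{itemize}
\item A \emph{homogeneous} edge has a coefficient independent of $\beta$ and weight $n_e-\lambda_{E_e}$. The $E_e$ are disjoint nonempty sets of original edges.
\item A \emph{residual} edge is short, and has $n_e=2$ and a constant real weight less than $2$.
\end{itemize}
The edges are grouped in oriented \emph{lines}. A line is one edge, or two edges in series through a bivalent midpoint. The allowed lines are:
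\begin{enumerate}
\item[(a)] One edge, regular or homogeneous with $n_e=1$. Its coefficient is bounded in $C^{62}$, or in $C^{19}$ if it is a loop.
\item[(b)] Two short homogeneous edges with $n_e=2$. Either both coefficients are bounded in $C^{62}$, or they have the forms $a$ and $a'\cdot h_e$ with $a,a'$ bounded in $C^{61}$.
\item[(c)] Two edges with coefficients bounded in $C^{19}$. Either one of them is long or regular, or their integers have sum at most $3$.
\end{enumerate}
The tail of a line of kind (b) or (c) has exactly one other edge, which is incoming. Apart from these tails and the midpoints, every vertex has two incoming and two outgoing edges. A diagram is connected and contains a regular edge. Its coefficients may depend holomorphically on $\lambda$.

\emph{Step 2. Power counting.}
Put $\Omega(F)=\sum_Fn_e-2\rk F$, so that $\re\omega(F)<\Omega(F)$. Let the tail and head of an edge count $(1,1)$ in a line of kind (a), and $(3,1)$ otherwise. The total count at each vertex is four. So a connected $F$ containing a long edge has $\Omega(F)\le0$. A single short edge also has $\Omega\le0$. On sets of short edges, $\omega$ is additive over $2$-connected components.

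It remains to consider a $2$-connected set $F$ of at least two short edges. It is a union of lines. Let $2j$ be the total count, at its vertices, of the ends not in $F$. Then
\[
\Omega(F)\le2-j-\#\{\text{lines of kind (c) in }F\}.
\]
We have $j\ge1$, since the diagram is connected and has a regular edge. Thus $\Omega(F)\le1$.

In case of equality, $F$ has only lines of kinds (a) and (b), and $j=1$. Bivalent vertices of $F$ have both their edges in $F$. So there are exactly two ends not in $F$, each counting $1$, and they lie at four-valent vertices. Since the orientation is balanced, one is incoming and one is outgoing. Call their vertices the \emph{terminals} $0$ and $1$ respectively. They may coincide. No other vertex of $F$ meets the rest of the diagram.

\emph{Step 3. The induction.}
Consider a diagram defined near a segment $\lambda+s(1,\dots,1)$, $0\le s\le s_0$, and convergent at $s_0$. We claim that its integral continues holomorphically along the segment, with a bound in $C_p^1$. The case $s_0=2$ gives the proposition. We argue by induction on the number of edges.

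If the diagram is convergent on the whole segment, apply Corollary \ref{conv}. Otherwise let $s_1<s_0$ be the largest value at which it is not. At $s_1$ there is a $2$-connected $F$ with $\re\omega(F)=0$, and then $\Omega(F)=1$. Every proper $2$-connected subset $F'$ of $F$ has $\Omega(F')\le0$. Indeed, $\Omega(F')=1$ would give $\re\omega(F')>\re\omega(F)$, contradicting the choice of $s_1$. So $\re\omega(F')<0$ on the whole segment, for all nonempty proper subsets $F'$ of $F$.

Write $\omega=\omega(F)$. It is not real, and $\re\omega<1$. For the parameters of $F$, define $d\mathfrak m$ by
\[
\Delta_{\{0\}}^{-2}\prod_{e\in F}\beta_e^{w_e-1}d\beta_e=2\tau^{-2\omega-1}d\tau\,d\mathfrak m(\hat\beta).
\]
By \eqref{hepp} there is $\kappa>0$ such that $\int(\max\hat\beta_e)^\kappa|d\mathfrak m|<\infty$ and $\re\omega<1-\kappa$ on the segment. Decrease $s_0$, keeping $s_0>s_1$, until also $\re\omega>-\kappa$. Near $s_0$ we shall write the integral as a finite sum over convergent diagrams with fewer edges, all defined near the whole segment. This will complete the induction.

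\emph{Step 4. One terminal.}
Integrating out $F$ gives the function
\[
\int d\mathfrak m\Big(-\frac{A_0}\omega+2\int_0^1\tau^{-2\omega-1}(A-A_0)\,d\tau\Big)
\]
of $x_0$. By Lemma \ref{expand} it is holomorphic near the whole segment and bounded in $C^{19}$. We replace $F$ by a regular loop with this coefficient.

\emph{Step 5. Two terminals.}
Write $b=\tau^{-2}\hat b$, where $c\le\hat b\le C\max\hat\beta_e$. Integrating out $F$ gives the kernel
\[
\int d\mathfrak m\int_{\hat b}^\infty e^{ib\Gamma(x_0,x_1)}(b/\hat b)^\omega A\;b\,db .
\]
The part $b<1$ is a regular kernel bounded in $C^{19}$. The rest equals
\[
BK_{\omega+2}+\int_1^\infty e^{ib\Gamma}r(b)\,b\,db,
\]
where
\[
B=\int\hat b^{-\omega}A_0\,d\mathfrak m,\qquad r(b)=\int(b/\hat b)^\omega\big(1_{b\ge\hat b}A-A_0\big)d\mathfrak m .
\]
Lemma \ref{expand} and the inequalities $-\kappa<\re\omega<1-\kappa$ give
\[
\|r(b)\|_{C^{19}}\le C\int(b/\hat b)^{\re\omega}\min(1,\hat b/b)\,|d\mathfrak m|\le Cb^{-\kappa}.
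\]
So the second term is a residual edge of weight $2-\kappa$.

The edge which leaves $F$ at the terminal $1$ is a line of kind (a) and is not a loop. We call it the \emph{exit edge}. Together with the residual edge, or with the regular kernel, it forms a line of kind (c).

If all coefficients in $F$ are bounded in $C^{62}$, so is $B$. Otherwise one of them contains a factor $h_e$. At $x^*$ this factor is $\theta_e$ times an average of $Q_\theta(x_1-x_0)$. Then $B=B'\cdot(x_1-x_0)$ with $B'$ bounded in $C^{61}$.

Replacing $F$ by an edge of weight $\omega+2$ preserves $\omega(F'')$ for every $F''\supset F$. So the graph with this edge is convergent at $s_0$. So are the two new diagrams, since $2-\kappa<\re\omega+2$.

\emph{Step 6. The principal part.}
Put $w=\omega+2$. The eikonal equation gives $\square e^{i\beta\Gamma}=(i\beta\square\Gamma+4i\beta^2\partial_\beta)e^{i\beta\Gamma}$. Hence, with derivatives in $x_1$,
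\begin{equation}\label{box}
\square K_{w-1}=i(\square\Gamma-4w)K_w-4ie^{i\Gamma},\qquad dK_{w-1}=i\,d\Gamma\,K_w .
\end{equation}
The same identities hold on the exit edge, whose kernel we write $aK_{w'}$. If the exit edge is regular, the integrations by parts below simply differentiate its coefficient.

Suppose first that $B$ is bounded in $C^{62}$. Since $w$ is not real, so is $\tilde B=-iB/(\square\Gamma-4w)$. Up to a regular kernel, $BK_w=\tilde B\,\square K_{w-1}$. Transpose $\square$ onto $\tilde BaK_{w'}$. The first edge now has $n_e=2$, and there are three kinds of terms.
\begin{itemize}
\item The term $\tilde Ba\,\square K_{w'}$ has, by \eqref{box}, exit weight $w'+1$ and coefficients bounded in $C^{62}$, up to a regular kernel.
\item The terms with one derivative on $\tilde Ba$ and one on $K_{w'}$ have exit weight $w'+1$, coefficients bounded in $C^{61}$, and an extra factor $d\Gamma$. On a short exit edge this factor is $-2gQ_0h_e$.
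\item The terms with no derivative on $K_{w'}$ have integers $2$ and $1$, and coefficients bounded in $C^{60}$.
\end{itemize}

Suppose next that $B=B'\cdot(x_1-x_0)$. Since $d_{x_1}\Gamma=2gQ_1(x_1-x_0)$, we can write $BK_w=\tilde B\cdot dK_{w-1}$ with $\tilde B$ bounded in $C^{61}$. Integrate by parts once. If the derivative falls on $K_{w'}$ we get a term of the second kind above, and otherwise one of the third kind.

Every term is thus a line of kind (b) or (c). The sum of the two weights in series has not increased, and each has real part less than $2$. With Step 2 for sets containing a long edge, this shows that the new diagrams are convergent at $s_0$.

To justify the integrations by parts, freeze $B$ and the other coefficients, and lower all weights by a large real number. The kernels being differentiated are then $C^2$. Continue the resulting identity back inside the domain of Corollary \ref{conv}.
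\end{proof}

\section{Passing to rough data.}

Consider a connected graph without loops, of excess at most $\nu$, and coefficients supported in $B^2_{\eps/4}$. For $\re\lambda_e>1$ put
\[
\mathcal T(\lambda)=\int\prod_ea_e\,(\Gamma_e+i0)^{\lambda_e-1}dx .
\]
Edges with $\Gamma^0_e(0)\neq0$ are regular. Applying \eqref{schwinger} to the others writes $\mathcal T$ as a finite sum of integrals $T(1-\lambda)$. In each of them, some further edges have become regular.

\begin{prop}\label{excess}
For $N$-tame data, $\|\mathcal T(\lambda)\|_{C^1_p}\le CN^{405(2\nu+1)}$, locally uniformly for generic $\lambda$.
\end{prop}

\begin{proof}
Consider one of the integrals $T(w)$, $w=1-\lambda$. Mark $d_i-3$ edges at each vertex with $d_i>4$. If there is no such vertex, mark any one edge. At most $2\nu+1$ edges are marked. After their removal, each component is a single vertex or satisfies the valence condition of Proposition \ref{self}.

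We first cut off the marked edges at about $L=N^3$. For the long ones, the restriction $\beta_e\le L$ causes an error $O(1)$, by Proposition \ref{crude}. For the set $S$ of short ones we use a form of Richardson extrapolation.

Let $T^{sL}$ be the integral restricted further to $\beta_S\le sL$. For $\phi\in C_c^\infty(1,2)$ put $\hat\phi(z)=\int\phi(s)s^{z-1}ds$. For large $c$, Mellin inversion gives
\[
\int T^{sL}(w)\phi(s)\frac{ds}s=\frac1{2\pi i}\int_{\re z=c}\hat\phi(z)L^zT(w,z)\frac{dz}z .
\]
This holds first for $\re w_e<0$, and then by continuation. Fix $\phi_0$ with $\hat\phi_0(0)=1$. At the given $w$ we have $\Pi(w,0)\neq0$. Applying a differential operator to $\phi_0$, we can therefore arrange that $\hat\phi(z)=\hat\phi_0(z)\Pi(w,z)/\Pi(w,0)$.

Move the contour to $\re z=-m_0$. The only pole crossed is $z=0$, with residue $T(w)$. By Proposition \ref{crude} the new integral is $O(L^{-m_0}N^{3m_0})=O(1)$ in $C^1_p$. It thus suffices to bound $T^{sL}$.

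In $T^{sL}$ each marked edge has a kernel of $C^m$ norm $O(L^{m+1})$. Expand it in a Fourier series in its two endpoints, multiplied by fixed cutoffs. Taking $m=134$, we see that the Fourier coefficients satisfy
\[
\sum_{\xi,\xi'\in\mathbb Z^4}\|c_{\xi\xi'}\|_{C^1_p}\langle\xi\rangle^{62}\langle\xi'\rangle^{62}\le CL^{135}=CN^{405}.
\]
Absorb the exponentials in the remaining coefficients. Then apply Proposition \ref{self} to each component, integrating isolated vertices directly.
\end{proof}

Write $\Pi(\lambda)$ for $\Pi(1-\lambda,0)$, formed with all the edges whose endpoints have the same base point.

\begin{thm}\label{rough}
Let $l=1000(1+\nu)$. Suppose that $g$ and the $a_e$ are only of class $C^l$, with $\|g-g^0\|_{C^4}\le\eps/2$ and supports in $B_{\eps/8}^2$. Then $\Pi\mathcal T$ extends holomorphically to a connected neighborhood of $\{\re\lambda_e\ge0\}$ which depends only on the graph. It is locally bounded there, uniformly for data bounded in $C^l$.
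\end{thm}

\begin{proof}
Mollify the data at scale $2^{-j}$ in a finite atlas, with a kernel whose moments of orders $1$ to $l$ vanish. Then, for all $m$,
\[
\|g_j\|_{C^m}\le C_m2^{j(m-l)_+},\qquad\|g_{j+1}-g_j\|_{C^m}\le C_m2^{j(m-l)},
\]
and likewise for the coefficients. For large $j$ consider the family
\[
g_j+p\,2^{j(l-66)}(g_{j+1}-g_j),\qquad0\le p\le2^{-j(l-66)},
\]
with the analogous coefficients. It is $2^j$-tame. Put $f_j=\Pi(\mathcal T_{j+1}-\mathcal T_j)$. Since $l-66>405(2\nu+1)$, Proposition \ref{excess} gives $f_j=O(2^{-j})$ locally uniformly on the generic set. Proposition \ref{crude} gives $f_j=O(2^{m_0j})$ locally uniformly on $\{\re\lambda_e>-1\}$.

We combine these bounds as in the two-constants theorem. Fix $\lambda^0$ with $\re\lambda_e^0\ge0$, and put $\delta=1/(2m_0+2)$. For $0<a<1$ let
\[
\phi(\zeta)=\kappa\Big(1-\frac{1+a\zeta}{1-a\zeta}\Big),
\]
with $\kappa>0$ so small that $|\phi|\le1/2$ on the unit disc. Then $\phi(0)=0$. As $a\to1$, the proportion of the unit circle on which $\re\phi>0$ tends to $1$. For suitable $a$ there is thus a compact subset of the torus, of normalized measure at least $1-\delta$, on which $(\lambda^0_e+\phi(\zeta_e))_e$ is generic. The same set works for all $\lambda$ near $\lambda^0$. The submean inequality in each variable gives
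\[
\log_2|f_j(\lambda)|\le C-(1-\delta)j+\delta m_0j=C-j/2 .
\]
Hence $\Pi\mathcal T_j$ converges uniformly near $\lambda^0$. For $\re\lambda_e>1$ its limit is $\Pi\mathcal T$.
\end{proof}

\begin{center}
\section*{Part II: application to renormalization.}
\end{center}

\section{The renormalization Theorem.}

We use the following properties of the projection $\pi$, from \cite{GPZ} (see also \cite[Theorem 2.1]{D}). The linear form $f\mapsto\pi(f)(0)$ is defined on meromorphic germs at $0$ with linear poles, compatibly with adding variables. It is evaluation on holomorphic germs. It is multiplicative on germs in disjoint sets of variables. For a fixed product $\Pi_0$ of linear forms, $\pi(h/\Pi_0)(0)$ depends only on a finite jet of the holomorphic germ $h$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Regularization and order.}
We pair amplitudes with test functions by means of the volume density of $g$. Use a partition of unity of product form to localize near a configuration $o$, and treat the components of the graph separately. Give each edge its own variable and write
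\[
G_\lambda=U(\Gamma+i0)^{\lambda-1}+(V\partial_\lambda+W)(\Gamma+i0)^\lambda .
\]
Then $t(\lambda)(\bigotimes f_i)$ is a finite sum of derivatives of integrals $\mathcal T$, with some variables shifted by $+1$. The test functions and volume densities are absorbed in the coefficients.

Theorem \ref{rough} gives the continuation. The poles lie on hyperplanes $2\lambda_F\in\mathbb Z$, where the two ends of each edge of $F$ coincide at $o$. These remain proper hyperplanes when parallel edges are given the same variable $\lambda_{ij}$.

After clearing the poles, multilinearity gives the bound $C\prod\|f_i\|_{C^l}$, locally uniformly in $\lambda$. By Fourier series the family extends to all test functions on $M^I$. This proves (1). Cauchy's estimates and the finite jet property give (2).

\emph{Step 2. Extension and factorization.}
Outside $D_I$ there are no short edges, hence no poles. So $\mathcal R(t)=t(0)$ there.

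On $O_1^{I_1}\times O_2^{I_2}$ no edge joining $I_1$ to $I_2$ is short. So the poles involve only the variables $\lambda_{I_1},\lambda_{I_2}$ of the two subamplitudes. Apply $\pi$ and evaluation at $0$ in these variables alone. By the finite jet property, the result $\Theta(\lambda')$ is holomorphic near $\{\re\lambda'\ge0\}$. Moreover $\Theta(0)=\mathcal R(t)$. Indeed, the same property reduces this identity to monomial numerators, for which it follows from multiplicativity.

For large $\re\lambda'$, each factor of $t_{12}(\lambda')$ is of class $C^{3l-2}$, and $3l-2\ge2l+9$. Locally it is therefore a Fourier series $\sum f_n\otimes f'_n$ with $\sum\|f_n\|_{C^l}\|f'_n\|_{C^l}<\infty$. The subamplitudes have excess at most $\nu$, so the bounds of Step 1 define their product with $t_{12}(\lambda')$. The identity
\[
t(\lambda)=\big(t_{I_1}(\lambda_{I_1})\otimes t_{I_2}(\lambda_{I_2})\big)\,t_{12}(\lambda')
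\]
holds when all real parts are large, and persists under continuation in $\lambda_{I_1},\lambda_{I_2}$. By multiplicativity, $\Theta(\lambda')=(\mathcal R(t_{I_1})\otimes\mathcal R(t_{I_2}))\,t_{12}(\lambda')$. This proves (3).

\emph{Step 3. Covariance and continuity.}
An isometric embedding of convex spacetimes preserves $\Gamma$. If it preserves $G$, it preserves $t(\lambda)$ for large $\re\lambda$, hence for all $\lambda$.

If a sequence of data converges in $C^{3l}_{loc}$, the families $t(\lambda)$ converge for large $\re\lambda$. After clearing the poles they are locally uniformly bounded, by Theorem \ref{rough}. Vitali's theorem gives convergence near $0$. This proves (4).

\emph{Step 4. Smooth spacetimes.}
The fibre of $\Lambda_I\cup0$ at $o$ is the closed convex cone generated by the conormals of the diagonals $\{x_i=x_j\}$ through $o$ and by the covectors $d\Gamma(o_i,o_j)$ of the distinct null separated pairs. The vector $\mathcal V(0)$ annihilates the former and is positive on the latter.

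Let $\xi_0$ lie outside this cone. Take a separating vector and add a small multiple of $\mathcal V(0)$. We get a vector $(v_i)$, with $v_i$ depending only on $o_i$, which is positive on these $d\Gamma$ and on $-\xi_0$. For small $\eps$, the field $(v_i+\eta x_i)$ satisfies \eqref{field}. It also satisfies the second inequality there for the phase $-\xi\cdot x$, when $\xi$ is near $\xi_0$.

The proof of Proposition \ref{crude} uses no other geometric property of the long phases. We may therefore add $-\xi\cdot x$ to them. This gives rapid decay of the localized Fourier transform of $\Pi t(\lambda)$ near the direction $\xi_0$, uniformly for $\lambda$ near $0$, where $\Pi$ clears the poles. Hence $WF(\mathcal R(t))\subset\Lambda_I$.

Off the diagonal, $G_\lambda$ is entire with wave front set in $\R_{>0}\,d\Gamma$. Pairing with $\mathcal V(0)$ shows that H\"ormander's condition holds for the product in \eqref{fact}. That product is entire in $\lambda'$, by the hypocontinuity of multiplication \cite{BDH}. It equals $\Theta$ for large $\re\lambda'$, hence at $0$. This proves (5).
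\end{proof}

\section{Optimality of the dependence on the excess.}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\nu=2n$ and $m=2n+1$. Take a chain with vertices $0,\dots,m$ and multiplicities $n_1,\dots,n_m$ equal to $3,2,3,\dots,2,3$. Its ends have valence $3$ and its $2n$ inner vertices have valence $5$. So its excess is $\nu$.

Let $Q(x)=\eta(x,x)$. Up to a constant, $G=(Q(x-x')+i0)^{-1}$. Fix a null vector $k$ of Euclidean length $1$. Choose cutoffs $\chi_j\ge0$ supported within distance $1/10$ of $jk$ and positive at $jk$. Let $C_j(x_0,x_j)$ be the product of the first $j$ links, integrated against $\chi_1\cdots\chi_{j-1}$.

We claim that near the supports, modulo smooth functions,
\[
C_j=\int_0^\infty e^{ibQ(x_0-x_j)}a_j(b,x_0,x_j)\,db .
\]
Here $a_j$ is a classical symbol of order $1+\sum_{i\le j}(n_i-2)$. Its leading coefficient is a nonzero constant times a nonnegative function which is positive at $(0,jk)$.

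This is clear for $j=1$. Adding a link gives the phase $\beta Q(x_0-x_j)+\beta'Q(x_j-x_{j+1})$. It is nonstationary in $x_j$ unless $\beta$ and $\beta'$ are comparable. With $\beta=b/\theta$ and $\beta'=b/(1-\theta)$, it equals
\[
bQ(x_0-x_{j+1})+\frac b{\theta(1-\theta)}\,Q\big(x_j-(1-\theta)x_0-\theta x_{j+1}\big).
\]
Stationary phase in $x_j$ gives a factor $b^{-2}$, and the change of variables gives a factor $b$. The new leading coefficient is a constant times an integral in $\theta$ of the old one, against $\chi_j$ and a positive weight. This proves the claim.

Thus $a_m$ is elliptic of order $n+2$ at $(0,mk)$, where $dQ\neq0$. Testing against a cutoff times $e^{-iRQ}$, with $R\to\infty$, shows that $C_m$ has order at least $n+2$ as a distribution. On the other hand, by Fourier series, the kernel of a bilinear form bounded on $C^l\times C^l$ has order at most $2l+9$. For $l\le\nu/4-4$ this is at most $n+1$. So $C_m$ is unbounded on $C^l\times C^l$, and \eqref{order} fails.

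Finally, let $g=\Omega^2\eta$, where $\Omega-1$ is supported near the supports of $\chi_0$ and $\chi_m$. The conformally coupled massless field has the propagator $\Omega(x)^{-1}\Omega(x')^{-1}G(x,x')$, and the volume density is $\Omega^4dx$. Its amplitude, paired with $\bigotimes\chi_j$, is therefore $C_m(\Omega\chi_0\otimes\Omega\chi_m)$. We can vary $\Omega$ independently at the two ends. If this expression were bounded on a $C^l$ neighborhood of $\Omega=1$, polarization would make $C_m$ bounded on $C^l\times C^l$ near $(0,mk)$. We have just excluded this.
\end{proof}

\end{document}
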